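# Cube-free sets in cyclic groups: the conjectures of Long and Wagner

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set is $d$-cube-free if it does not contain all non-empty subsequence sums of any sequence of length $d$. Long and Wagner conjectured that, for every $d$, the largest $d$-cube-free subset of $\mathbb Z_{2^n}$ is a specific union of $2$-adic layers, and they singled out the case $d=3$. We prove that case, with the sharp constant $5/8$, for all cyclic groups of order prime to $3$. We also prove the conjecture for all $d=2^\ell+1$. In contrast, we show that it is false for almost all $d$. The counterexamples come from random multiplicative tilings and, in an explicit range of $d$, are optimal to second order. We also answer the question of Samotij and Sudakov on the minimum number of Schur triples in $\mathbb Z_{2^n}$, and disprove its conjectured extension to higher cubes.

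## 1. Introduction

Let $G$ be a finite abelian group and write $\mu(A)=|A|/|G|$. The *projective $d$-cube* generated by $x_1,\dots,x_d\in G$, not necessarily distinct, is
$$\Big\{\sum_{i\in I}x_i:\ \emptyset\ne I\subseteq[d]\Big\}.$$
A set is *$d$-cube-free* if it contains no such cube. Its complement meets every $d$-cube, and is called *$d$-blocking*.

Let $F(d)$ be the infimum of the densities of $d$-blocking subsets of $\mathbb Z_{2^n}$, over all $n$. Taking preimages under a surjective homomorphism preserves both density and the blocking property. Hence $1-F(d)$ is the limit, as $n\to\infty$, of the largest density of a $d$-cube-free subset of $\mathbb Z_{2^n}$.

For $d\ge2$, let $q=q(d)$ be the power of two with $q/2\le d<q$, and put $r=r(d)=d-q/2+1$. Define
$$f(1)=1,\qquad f(d)=\frac{1+f(r)}{q}.$$
A *layer* of $\mathbb Z_{2^n}$ is the set of elements with a given $2$-adic valuation. Long and Wagner [5] constructed a $d$-cube-free union of layers of density $1-f(d)$ and conjectured that it is optimal.

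**Conjecture** ([5, Conjecture 1.12]). $F(d)=f(d)$ for every $d$.

They stated the first open case separately [5, Conjecture 5.1]: a $3$-cube-free subset of $\mathbb Z_{2^n}$ has density at most $5/8$.

### Previous results

Long and Wagner proved that $F(d)=f(d)=1/d$ when $d$ is a power of two, and that their construction is optimal among unions of layers. Their averaging argument also gives $F(d)\ge1/(q-1)$. To our knowledge, the conjecture had not been decided for any other $d$.

Meng [6] observed that $3$-cube-free subsets of any $\mathbb Z_m$ have density at most $2/3$. Ranđelović [7] recently improved this to $2/3-1/2257$ when $3\nmid m$. For even $m$ with $3\nmid m$, he obtained $5/8$ under the extra hypothesis that the set contains at least two thirds of the odd residues.

### New results

**Theorem 1.** *Let $G$ be a finite abelian group that has neither $\mathbb Z_3$ nor $\mathbb Z_2^2$ as a quotient. Then every $3$-cube-free subset of $G$ has density at most $5/8$.*

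This proves the $5/8$ conjecture and gives the optimal constant in Ranđelović's theorem. Equality holds for the preimage of $\{1,3,4,5,7\}\subset\mathbb Z_8$ whenever $8$ divides $|G|$. The hypothesis is necessary, because the non-zero elements of $\mathbb Z_3$ and of $\mathbb Z_2^2$ are $3$-cube-free.

The general conjecture predicts $F(d)\ge q^{-1}+2q^{-2}$ for all $d\ge2$, since $f(r)\ge F(q/2)=2/q$. This prediction is wrong.

**Theorem 2.** *Fix $0<\eta<1/4$. If $q$ is a sufficiently large power of two and $(3/4+\eta)q\le d<q$, then*
$$\frac1{q-1}\le F(d)\le\frac1q+\frac1{q^2}+\frac4{\eta q^3}.$$
*In particular, $F(d)=\frac1{q-1}+O_\eta(q^{-3})$ and $F(d)<f(d)$.*

**Corollary 3.** *The conjecture holds for only $O(D^{0.9})$ of the integers $d\le D$.*

Thus, for almost every $d$ and all large $n$, no largest $d$-cube-free subset of $\mathbb Z_{2^n}$ is a union of layers. Below $3q/4$, however, the conjectured recursion is approximately correct.

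**Theorem 4.** *Let $q\ge8$ and $q/2<d<3q/4$, and put $\theta=\min\{1/2,\,4(r-2)/q\}$. Then*
$$(1-\theta)F(r)+\theta F(d)\ \le\ qF(d)-1\ \le\ F(r).$$

Taking $r=2$, and using Theorem 1 for $d=3$, proves the conjecture for a new infinite family:
$$F(2^\ell+1)=f(2^\ell+1)=3\cdot2^{-\ell-2}\qquad(\ell\ge1).$$
Theorem 4 also gives $F(d)\ge q^{-1}+\frac52q^{-2}$ throughout its range, since there $F(r)\ge F(q/4)=4/q$ and $F(d)\ge1/q$. So the threshold $3/4$ in Theorem 2 is best possible.

Finally we consider the two counting conjectures of [5]. As in that paper, cubes are counted by their ordered generating tuples. In particular, the number of $2$-cubes in $A$ is its number of Schur triples,
$$\mathrm{ST}(A)=|\{(x,y)\in A^2:x+y\in A\}|.$$
A subset of $\mathbb Z_{2^n}$ is *centred* if it is obtained by filling the layers in increasing order of valuation, with $0$ last.

Samotij and Sudakov [8] asked whether centred sets minimise $\mathrm{ST}$ among sets of a given size; this is [5, Conjecture 1.7]. It was known for densities up to slightly above $1/2$ [8]; see also [5, Theorem 1.8]. Long and Wagner conjectured the same statement for $2^k$-cubes [5, Conjecture 1.9].

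**Theorem 5.**

(a) *For every size, centred sets minimise the number of Schur triples in $\mathbb Z_{2^n}$. Moreover, the minimum is the same in every abelian group of order $2^n$.*

(b) *For every power of two $d\ge8$ and all large $n$, the centred set of density $1-1/(2d)$ does not minimise the number of $d$-cubes among sets of its size.*

We do not determine $F(d)$ exactly for every $d$. The first remaining cases are $d=6$ and $d=7$.

## 2. Preliminaries

We use three published results.

**Kneser's theorem** [4]. If $X,Y\subseteq G$ are non-empty and $H$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$.

**Scherk's theorem** [9]. If $0\in X\cap Y$, and $x+y=0$ with $x\in X$, $y\in Y$ forces $x=y=0$, then $|X+Y|\ge|X|+|Y|-1$.

**The Long–Wagner lemma** [5, Lemma 1.11]. Let $u\ge2$ be a power of two. If a sequence of $\ell\ge u$ integers has no subsequence with sum congruent to $u$ modulo $2u$, then it has $\ell-u+1$ disjoint non-empty subsequences with sums divisible by $2u$.

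We also use the pigeonhole fact that any sequence of length $m$ in a cyclic group of order $m$ has a non-empty zero-sum subsequence. Note that $F$ is non-increasing and that every blocking set contains $0$.

The next lemma is the construction of [5].

**Lemma 6.** *Let $q\ge4$ be a power of two and let $B\subseteq\mathbb Z_{2^n}$ be $r$-blocking. Then*
$$\{x:x\equiv q/2\pmod q\}\cup qB\ \subseteq\ \mathbb Z_{q2^n}$$
*is $(q/2+r-1)$-blocking and has density $(1+\mu(B))/q$.*

*Proof.* Take a sequence of length $q/2+r-1$ with no subsequence sum congruent to $q/2$ modulo $q$. By the Long–Wagner lemma, it has $r$ disjoint non-empty subsequences with sums divisible by $q$. The union of some non-empty collection of these has its sum in $qB$. ∎

Consequently,
$$F(d)\le\frac{1+F(r)}q\qquad\text{and}\qquad F(d)\le f(d).\tag{1}$$

Now let $B\subseteq G=\mathbb Z_{2^n}$ be $d$-blocking. We may assume that $q\mid 2^n$. Let $t$ be the relative density of $B$ in $qG$. For a uniformly random odd $x$, put $w_j=\mathbb P(jx\in B)$. This is the relative density of $B$ in the layer containing $j$. The layer of valuation $v<\log_2q$ has density $2^{-v-1}$ and contains $q2^{-v-1}$ of the integers $0<j<q$. Therefore
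$$q\mu(B)=t+\sum_{0<j<q}w_j,\qquad t\ge F(d),\tag{2}$$
where the inequality holds because $B\cap qG$ is $d$-blocking in $qG$.

Every cube $\{x,2x,\dots,dx\}$ meets $B$, so the sum in (2) is at least $1$. Hence $qF(d)\ge1+F(d)$, which is the lower bound in Theorem 2.

## 3. Proof of Theorem 1

The cubes generated by $(x,x,y)$ are also used in [5, 7]. Here we use them to produce many approximate periods of $A$, and then apply Kneser's theorem to those periods. This is in the spirit of arguments for sum-free sets in [2].

By hypothesis $G=\mathbb Z_{2^n}\times G'$ with $|G'|$ prime to $6$. Passing to a preimage, we may assume that $n\ge2$, so $G/4G\cong\mathbb Z_4$. Call the elements of $2G$ *even* and the others *odd*. Multiplication by $3$ is an automorphism of $G$ that preserves every subgroup.

Suppose that $A$ is $3$-cube-free and that $B=G\setminus A$ has density $\beta<3/8$. Let $\beta_c$ be the relative density of $B$ in the class $c\in G/4G$, and put $b=(\beta_1+\beta_3)/2$. Then
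$$\beta_0+\beta_2+2b=4\beta<3/2.\tag{3}$$
Define
$$A_z=A\cap(A-z),\qquad X=\{x:\ x,2x\in A\}.$$
The cubes generated by $(x,y,z)$ and by $(x,x,y)$ give two facts.

- If $z\in A$, then $A_z$ is sum-free.
- If $x\in X$, then $\{y,y+x,y+2x\}$ meets $B$ for every $y\in G$.

**Step 1: $\beta_c<1/2$ for every $c$.**

We first show that $X$ contains an odd element. Otherwise $x\in B$ or $2x\in B$ for every odd $x$, and averaging gives $b+\beta_2\ge1$. Choose $c\in\{1,3\}$ with $\beta_c\le b<1$, and choose $z\in A$ in class $c$. The relative density of $A_z$ in $4G$ is at least $1-\beta_0-\beta_c$. It is at most $1/2$, because $A_z$ is sum-free. So $b+\beta_0\ge1/2$. Adding the two inequalities contradicts (3).

Now take an odd $x\in X$ and average the second fact over $y$ in a class of $G/4G$. This shows that any three of the four numbers $\beta_c$ have sum at least $1$. By (3), each is less than $1/2$.

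**Step 2: $\mu(X)>5/24$.**

For a uniformly random even $x$,
$$\mathbb P(x\in B)+\mathbb P(2x\in B)=\frac{\beta_0+\beta_2}2+\beta_0<1.$$
So $X$ contains an even element. Averaging the second fact over odd $y$ gives $b\ge1/3$. Hence
$$\mu(X)\ge1-\beta-\frac{\beta_0+\beta_2}2=1-3\beta+b>\frac5{24}.$$

**Step 3: $\mu(A_z)\le3/8$ for every $z\in A$.**

Suppose that $S=A_z$ has density greater than $3/8$. Let $H$ be the stabiliser of $S+S$, and let $k$ be its index. Since $S$ is sum-free, $S+H$ is disjoint from $S+S$. Thus the image of $S$ in $G/H$ is sum-free, and Kneser's theorem gives $3\mu(S+H)\le1+1/k$. It follows that $\lfloor(k+1)/3\rfloor/k>3/8$, so $k=2$ or $k=5$.

If $k=2$, then $S$ consists of odd elements. But $A_z$ meets $4G$ by Step 1, a contradiction.

If $k=5$, identify $G/H$ with $\mathbb Z_5$ so that the image of $S$ is $\{2,3\}$. Let $e_c$ be the relative density of $B$ in the class $c\in\mathbb Z_5$. Since $S\subseteq A$, we have $e_2+e_3<1/8$.

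When $x$ is uniform in class $c$, the element $3x$ is uniform in class $3c$, and $2x$ is uniform in half of class $2c$. Every set $\{x,2x,3x\}$ meets $B$, so $1-e_c\le2e_{2c}+e_{3c}$. Taking $c=0,1,4$ gives
$$1-e_0\le\tfrac34,\qquad(1-e_1)+(1-e_4)\le3(e_2+e_3).$$
Therefore $5\mu(A)\le\frac34+2+2(e_2+e_3)<3$, contrary to $\mu(A)>5/8$.

**Step 4: approximate periods.**

For uniform $y\in G$, put
$$D(z)=\mathbb P(y\in A,\ y+z\in B)=\mu(A)-\mu(A_z).$$
Clearly $D(z+z')\le D(z)+D(z')$. For $x\in X$, the function
$$\varphi(y)=1_B(y)+1_B(y+x)+1_B(y+2x)-1$$
is non-negative and has mean $3\beta-1<1/8$. Also
$$1_B(y+3x)-1_B(y)=\varphi(y+x)-\varphi(y)\le\varphi(y+x).$$
Hence $D(3x)<1/8$.

Let $P=\{3x:x\in X\}\cup\{0\}$. Every $z\in P+P$ satisfies $\mu(A_z)>\frac58-\frac28=\frac38$. By Step 3,
$$P+P\subseteq B.$$

Now let $H$ be the stabiliser of $P+P$. Since $0\in P+P$, we have $H\subseteq B$. So $X$ is disjoint from $H$, and therefore so is $\{3x:x\in X\}$. This gives $\mu(P+H)\ge\mu(X)+\mu(H)$. By Kneser's theorem and Step 2,
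$$\beta\ge\mu(P+P)\ge2\mu(X)+\mu(H)>\frac5{12}>\frac38.$$
This contradiction proves Theorem 1. ∎

## 4. The counterexamples

The layered construction blocks the cubes $\{x,2x,\dots,dx\}$, for odd $x$, with the residue class $q/2$ modulo $q$. When $d\ge3q/4$ there are many other ways to do this at the same cost. It suffices to take exactly one of $\frac q4x,\frac q2x,\frac{3q}4x$ for each odd $x$. We make this choice at random. The random set blocks many additional cubes, which allows a cheaper set to be used on the multiples of $q$.

Throughout this section $\eta$ is fixed, $q$ is large, and asymptotic notation refers to $q\to\infty$. Put
$$G=\mathbb Z_{q^3},\qquad u=q/4,\qquad T=uG\setminus qG,\qquad h=\lceil q^{1/100}\rceil.$$

### 4.1 Patterns and a random tiling

For a set $V$, let $p^\wedge V$ denote the set of sums of $p$ distinct elements of $V$.

**Lemma 7.** *Every subset of $\mathbb Z_m$ with at least $2p^2$ elements has a subset $V$ with $|V|=2p$ and $|p^\wedge V|\ge p^2+1$.*

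*Proof.* Split $[0,m)$ into $p$ half-open intervals of equal length. One of them contains representatives $v_1<\dots<v_{2p}$ of elements of the set. We can pass from $\{v_1,\dots,v_p\}$ to $\{v_{p+1},\dots,v_{2p}\}$ through $p$-element sets in $p^2$ steps, each raising one index by one. The integer sum strictly increases at each step, and its total increase is less than $p\cdot m/p=m$. So the $p^2+1$ sums are distinct modulo $m$. ∎

A *pattern* is a subset of $G$ that has at least $h^2$ elements, lies in a single coset of $qG$, and has one of the forms
$$\{y+iz:0\le i<h^2\}\qquad\text{or}\qquad y+h^\wedge V\quad(|V|=2h).$$
Translates of patterns are patterns, and there are at most $2|G|^{2h+1}$ patterns. Since patterns are large and few, a random set will meet all of them. Similar counting is used for Hilbert cubes in random sets; see [1].

**Lemma 8.** *There is a set $B_0\subseteq T$ with $\mu(B_0)=1/q$ such that:*

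(i) *$B_0$ meets every pattern contained in $T$;*

(ii) *$B_0$ meets $\{x,2x,\dots,3ux\}$ for every $x\in G\setminus qG$.*

*Proof.* Let $U$ be the set of odd residues modulo $2q^2$. Choose independent fair bits $\xi_a$ for $a\in U$, and put
$$W=\{a\in U:\ \xi_a=1,\ \xi_{3a}=0\}.$$
Each $a$ lies in $W$ with probability $1/4$, and $a,3a$ never both lie in $W$.

Every element of $T$ has exactly one of the forms $ux$ or $2ux$ with $x$ odd. In either case it determines the residue $\bar x\in U$. Define $B_0$ by
$$ux\in B_0\iff\bar x\in W,\qquad\qquad 2ux\in B_0\iff\bar x\notin W\text{ and }3\bar x\notin W.$$
For every odd $x$, exactly one of $ux,2ux,3ux$ lies in $B_0$. The two layers that form $T$ have densities $2/q$ and $1/q$. Averaging over odd $x$ therefore gives $\mu(B_0)=1/q$.

Let $Y\subseteq T$ be a pattern. Its elements determine at least $h^2/2$ distinct residues $\bar x$. The event that a given element belongs to $B_0$ has probability at least $1/4$, and depends only on the bits indexed by $\{\bar x,3\bar x,9\bar x\}$. Each such triple meets at most four others, so at least $h^2/10$ of these events are mutually independent. Hence (i) fails with probability at most
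$$2q^{3(2h+1)}(3/4)^{h^2/10}=o(1).$$
Fix a choice for which (i) holds.

For (ii), let $2^v$ be the largest power of two dividing $x$, so that $2^v\le2u$. If $2^v\le u$, put $j=u/2^v$. Then $jx$ is an odd multiple of $u$, so one of $jx,2jx,3jx$ lies in $B_0$. If $2^v=2u$, then $\{x,3x,\dots,(2h^2-1)x\}$ is a pattern in $T$, and (i) applies. ∎

### 4.2 Proof of Theorem 2

By monotonicity we may take $d=\lceil3u+\eta q\rceil$. Let $k$ be the power of two with $\eta q/4<k\le\eta q/2$. The multiples of $k$ are $k$-blocking in $\mathbb Z_q$. By Lemma 6, there is a $(2u+k-1)$-blocking set $B_1\subseteq\mathbb Z_{q^2}$ of density $(1+1/k)/q$. Put
$$B=B_0\cup qB_1\subseteq G.$$
Then
$$\mu(B)=\frac1q+\frac{1+1/k}{q^2}\le\frac1q+\frac1{q^2}+\frac4{\eta q^3}.$$
It remains to prove that $B$ is $d$-blocking.

Suppose that the cube generated by $x_1,\dots,x_d$ misses $B$. For $I\subseteq[d]$ write
$$s(I)=\sum_{i\in I}x_i,\qquad\Sigma(I)=\{s(J):J\subseteq I\},$$
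where the empty sum is included. Since $0\in B$, no non-empty $I$ has $s(I)=0$. By Lemma 8(i),
$$\Sigma([d])\cap T\ \text{ contains no pattern.}\tag{4}$$
Call a non-empty set $I$ *null* if $s(I)\in qG$. Put $K=2h^4$ and $\Delta=\lfloor q^{2/3}\rfloor$.

We will show that the cube contains $\{x,2x,\dots,3ux\}$ for some $x\notin qG$, contradicting Lemma 8(ii).

**Step 1. Every $R\subseteq[d]$ with $|R|\ge3u+k$ contains a set $I$ with $|I|\le u$ and $s(I)\in T$.**

Suppose that $\Sigma(R)$ misses $T$. The Long–Wagner lemma then gives at least $2u+k$ disjoint non-empty subsets of $R$ with sums divisible by $2u$. These sums are not in $T$, so they are in $qG$. Since $B_1$ is $(2u+k-1)$-blocking, the union of some non-empty collection of the subsets has its sum in $qB_1$. This is a contradiction.

So we may choose a minimal $I\subseteq R$ with $s(I)\in T$. If $|I|>u$, then some non-empty proper subset $I'$ of $I$ has sum divisible by $u$. One of $s(I')$ and $s(I\setminus I')$ then lies in $T$, contrary to minimality.

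**Step 2. No set $J\subseteq[d]$ with $|J|\le\eta q/2$ contains $K$ disjoint null sets.**

Suppose it does, and consider their $K$ sums. If some value $z$ occurs at least $h^2$ times, then $0,z,\dots,(h^2-1)z$ are distinct, because there are no non-empty zero sums. Otherwise at least $2h^2$ distinct values occur, and Lemma 7 applies to them. In both cases $\Sigma(J)\cap qG$ contains a pattern $Y$.

Step 1 gives $I\subseteq[d]\setminus J$ with $s(I)\in T$. The pattern $Y+s(I)$ contradicts (4).

**Step 3. There is $S\subseteq[d]$ with $|S|=d-o(q)$ such that $\Sigma(J)$ contains no pattern whenever $J\subseteq S$ and $|J|\le\Delta$.**

Group the indices by the $2$-adic valuation of $x_i$. Discard every group with fewer than $2\Delta$ members, and let $S$ be the set of remaining indices. At most $6\Delta\log_2q=o(q)$ indices are discarded.

Suppose that $J\subseteq S$, $|J|\le\Delta$, and $Y\subseteq\Sigma(J)$ is a pattern. We will translate $Y$ into $T$.

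Choose a set $E\subseteq S\setminus J$ of $\Delta$ indices at which $x_i$ has the smallest valuation occurring in $S$. By Step 1, choose $I\subseteq S\setminus(J\cup E)$ with $|I|\le u$ and $s(I)\in T$. Put $R=S\setminus(J\cup I)$. Then $E\subseteq R$ and $|R|\ge2u$.

Let $m\mathbb Z_u$, where $m\mid u$, be the stabiliser of the image of $\Sigma(R)$ in $\mathbb Z_u$. The image of $\Sigma(R)$ in $\mathbb Z_m$ then has trivial stabiliser. Build up the latter image by introducing the terms one at a time. Each term that is non-zero modulo $m$ must enlarge the set. Otherwise the current set, and hence the final set, would be invariant under translation by that term. So
$$|\{i\in R:\ m\nmid x_i\}|\le m-1.\tag{5}$$

In particular, at least $u$ indices in $R$ satisfy $m\mid x_i$, and any $q/m$ of these contain a null set. If $m>\Delta$, we obtain $K$ disjoint null sets using at most $Kq/\Delta=o(q)$ indices, contrary to Step 2.

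Thus $m\le\Delta$, and (5) shows that $m\mid x_i$ for some $i\in E$. By the choice of $E$, the power of two $m$ divides $x_i$ for every $i\in S$. It therefore divides every element of $Y$.

The image of $\Sigma(R)$ in $\mathbb Z_u$ contains $0$, so it contains $m\mathbb Z_u$. Since $Y$ lies in one coset of $qG$, some $R'\subseteq R$ satisfies $Y+s(R')\subseteq uG$. One of the patterns $Y+s(R')$ and $Y+s(R')+s(I)$ lies in $T$. As $J,R',I$ are disjoint, this contradicts (4).

Call $x\in G$ *heavy* if $x_i=x$ for at least $q^{3/4}$ indices $i\in S$. Call an index $i\in S$ *light* if $x_i$ is not heavy.

**Step 4. There are fewer than $\eta q/4$ light indices.**

By Lemma 7 and Step 3, each coset of $qG$ contains fewer than $2h^2$ distinct values $x_i$ with $i\in S$. Put $p=h^5$. Any set of at least $\eta q/8$ light indices therefore represents at least
$$\frac{\eta q/8}{2h^2q^{3/4}}\ge2p^2$$
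distinct residues modulo $q$. By Lemma 7 in $\mathbb Z_q$, it contains $2p$ indices whose subset sums take at least $p^2+1$ values modulo $q$.

Suppose there are at least $\eta q/4$ light indices, and put $\ell=\lceil q/p^2\rceil$. We can greedily choose $K\ell$ disjoint sets of this kind, because together they use only $2pK\ell=O(q/h)=o(q)$ indices.

The union of any $\ell$ of these sets contains a null set. Otherwise, repeated application of Scherk's theorem would give at least $\ell p^2+1>q$ subset sums modulo $q$. We thus obtain $K$ disjoint null sets on $o(q)$ indices, contrary to Step 2.

**Step 5. For any heavy $x,y$ there are integers $1\le a,b\le h^2\sqrt q$ with $ax=by$.**

If $x=y$, take $a=b=1$. Otherwise, by pigeonhole, there are distinct integer pairs $(i,j),(i',j')\in[0,\sqrt q]^2$ such that
$$z=(i-i')x+(j-j')y\in qG.$$
The elements
$$c(ix+jy)+(h^2-1-c)(i'x+j'y),\qquad0\le c<h^2,$$
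form a progression with difference $z$. They are all subsequence sums of $\lfloor h^2\sqrt q\rfloor$ copies each of $x$ and $y$. These copies are available in $S$, and their total number is at most $\Delta$.

By Step 3 the progression is not a pattern, so $z$ has order $e<h^2$. Put $a=e(i-i')$ and $b=e(j'-j)$. Then $ax=by$ and $(a,b)\neq(0,0)$. If $ab\le0$, then $|a|x+|b|y=0$ is a non-empty zero sum, which is impossible. So, after changing both signs if necessary, $a$ and $b$ are as required.

**Step 6. The cube contains $\{x,2x,\dots,3ux\}$ for some $x\notin qG$.**

Heavy values exist by Step 4. None lies in $qG$, by Step 2 applied to singletons. So every heavy value has order greater than $q^2$.

For each ordered pair of heavy values, fix a relation $ax=by$ from Step 5 and put $\rho(x,y)=a/b$. We claim that
$$\rho(x,z)=\rho(x,y)\rho(y,z).$$
Indeed, the relations $ax=by$, $a'y=b'z$ and $a''x=b''z$ imply $aa'b''x=bb'a''x$. Both coefficients are positive and at most $h^6q^{3/2}<q^2$. They are therefore equal as integers, which proves the claim.

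Fix a heavy value $x_0$, and choose a heavy $x$ that minimises $\rho(x_0,x)$. Then $\rho(x,y)\ge1$ for every heavy $y$.

Give each copy of $x$ in $S$ weight $1$. For each other heavy value $y$, with its relation $ax=by$, group the copies of $y$ in $S$ into batches of size $b$. Each batch has sum $ax$. Give it weight $a$, and note that $a\ge b$.

There are at most $q^{1/4}$ heavy values, so at most $h^2q^{3/4}=o(q)$ copies are left outside complete batches. The total weight is therefore at least
$$|S|-\eta q/4-o(q)\ge3u.$$
At least $q^{3/4}$ of the weights equal $1$, and no weight exceeds $q^{3/4}$. Hence every integer from $1$ to $3u$ is a sum of some of the weights. So the cube contains $x,2x,\dots,3ux$.

This contradicts Lemma 8(ii), and Theorem 2 is proved. ∎

### 4.3 Proof of Corollary 3

Call $d$ *good* if $F(d)=f(d)$. By (1), if $d\ge2$ is good then so is $r(d)$. For a power of two $q$, let $\gamma(q)$ be the number of good $d<q$.

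For large $q$, Theorem 2 with $\eta=1/8$ shows that no $d\in[7q/8,q)$ is good. A good $d\in[q/2,7q/8)$ is determined by the good integer $r=r(d)\le3q/8$. Either $r<q/4$, or $r$ is in turn determined by the good integer $r-q/4+1\le q/8+1$. Hence
$$\gamma(q)\le\gamma(q/2)+\gamma(q/4)+\gamma(q/8)+2.$$
Since $2^{-0.9}+4^{-0.9}+8^{-0.9}<1$, induction applied to $\gamma+1$ gives $\gamma(q)=O(q^{0.9})$. ∎

## 5. Proof of Theorem 4

The upper bound is (1). If the lower bound fails, there is a $d$-blocking set $B\subseteq G=\mathbb Z_{2^n}$, with $q\mid2^n$, whose density $\beta$ satisfies
$$q\beta<1+(1-\theta)F(r)+\theta F(d)\le1+F(r).\tag{6}$$
Here $2\le r\le q/4$. We use the notation of (2), and put $\sigma=\sum_{0<j<q/2}w_j$. Since $w_j=w_{q-j}$,
$$q\beta=t+2\sigma+w_{q/2}.\tag{7}$$

**First estimate: $q\beta\ge1+t+(1-\theta)\sigma$.**

If $r\le3$, then $d\le2q/3$ and $F(r)\le1/2$. If $r\ge4$, then $d<3q/4$ and $F(r)\le1/4$. In both cases (6) gives $d\beta<1$.

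So for every $x$ there is a $y$ such that $y,y+x,\dots,y+(d-1)x$ all avoid $B$. The cube generated by $(x,\dots,x,y)$ meets $B$, so one of $x,2x,\dots,(d-1)x$ lies in $B$. Averaging over odd $x$ and using $w_{q/2+i}=w_i$ for $0<i<q/2$, we get
$$1\le\sigma+w_{q/2}+\sum_{i=1}^{r-2}w_i.$$

The last sum is at most $\theta\sigma$. This is trivial if $r=2$. Otherwise let $p$ be the least power of two exceeding $r-2$, so that $p\le\min\{q/4,\,2(r-2)\}$. We have $w_{cp+i}=w_i$ for $0<i<p$. Hence $\sum_{0<i<p}w_i\le(2p/q)\sigma\le\theta\sigma$. The first estimate now follows from (7).

**Second estimate: $\sigma+t\ge F(r)$.**

Since $F(r)\le1/2$, we may assume that $\sigma<1/2$. Then more than half of the odd $x$ satisfy
$$jx\notin B\quad\text{for all }0<j<q/2.\tag{8}$$
So we can choose an odd $x$ such that both $x$ and $-x$ satisfy (8).

Let $\beta(c)$ be the relative density of $B$ in $c+qG$. The elements $\pm jx$ with $0<j<q/2$ represent each class modulo $q$ other than $0$ and $q/2$ exactly once. By (7),
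$$\sum_{0<j<q/2}\big(\beta(jx)+\beta(-jx)\big)=2\sigma.$$
Replacing $x$ by $-x$ if necessary, we have $\sum_{0<j<q/2}\beta(jx)\le\sigma$. Thus
$$B'=\{y\in qG:\ y+jx\in B\text{ for some }0\le j<q/2\}$$
has relative density at most $t+\sigma$ in $qG$.

The set $B'$ is $r$-blocking in $qG$. Indeed, if an $r$-cube in $qG$ missed $B'$, then by (8) its generators together with $q/2-1$ copies of $x$ would generate a $d$-cube missing $B$. This proves the second estimate.

Combining the two estimates with $t\ge F(d)$ gives
$$q\beta\ge1+(1-\theta)(\sigma+t)+\theta t\ge1+(1-\theta)F(r)+\theta F(d),$$
contrary to (6). ∎

## 6. Proof of Theorem 5

Let $\tau(A,B,C)$ be the number of solutions of $a+b=c$ in $A\times B\times C$. Let $I_m$ consist of the first $m$ elements of $\mathbb Z_2^n$ in binary order.

**Lemma 9.** *In every abelian group $G$ of order $2^n$,*
$$\tau(A,B,C)\le\tau(I_{|A|},I_{|B|},I_{|C|}).$$

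*Proof.* The case $G=\mathbb Z_2^n$ is due to Huczynska, Rakhmonov and Yip [3], and we recall their argument. In $\mathbb Z_2$ the count depends only on the sizes unless all three sets are singletons. In that case it is at most $1$, so the inequality holds.

For $0\ne v\in\mathbb Z_2^n$, compress all three sets as follows: whenever a set contains exactly one element of a pair $\{x,x+v\}$, replace that element by the smaller of the two. The smaller elements of these pairs form a subgroup complementary to $\{0,v\}$. So $\tau$ splits into counts in $\mathbb Z_2$, and compression does not decrease it. Every non-trivial compression decreases the total binary value of the sets. A set fixed by all compressions is an initial segment. This proves the case $G=\mathbb Z_2^n$.

For general $G$ we use induction on $n$. Choose a subgroup $H$ of index two. For $i\in\mathbb Z_2$, let $a_i,b_i,c_i$ be the sizes of the parts of $A,B,C$ in the corresponding coset. For each pair $(i,j)$, translate the relevant parts of $A$ and $B$ into $H$, and translate the part of $C$ in coset $i+j$ by the sum of those two translations. The induction hypothesis gives
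$$\tau(A,B,C)\le\sum_{i,j\in\mathbb Z_2}\tau(I_{a_i},I_{b_j},I_{c_{i+j}}).$$
The right side is the value of $\tau$ on three subsets of $\mathbb Z_2\times\mathbb Z_2^{n-1}$ of sizes $|A|,|B|,|C|$. The case already proved completes the induction. ∎

*Proof of Theorem 5(a).* Let $G$ be abelian of order $N=2^n$. Put $B=G\setminus A$ and $b=|B|$; the case $b=0$ is trivial. Any two of $x,y,x+y$ determine the third, so inclusion–exclusion gives
$$\mathrm{ST}(A)=N^2-3Nb+3b^2-\mathrm{ST}(B).$$
It therefore suffices to maximise $\mathrm{ST}(B)$.

Choose a power of two $m\le N/2$ with $m\le b\le2m$. Consider a set of size $b$ that contains a subgroup of order $m$ and is contained in a subgroup of order $2m$. Counting by cosets, it has exactly $m^2+3(b-m)^2$ Schur triples. The set $I_b$ has this form, so Lemma 9 gives
$$\mathrm{ST}(B)\le m^2+3(b-m)^2.$$
Every abelian group of order $2^n$ has such a pair of subgroups, so the bound is always attained. In $\mathbb Z_{2^n}$, the complement of every centred set of size $N-b$ has this form. ∎

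*Proof of Theorem 5(b).* The centred set of density $1-1/(2d)$ consists of the non-multiples of $2d$. It contains the cube of every tuple whose residues modulo $2d$ are positive integers with sum less than $2d$. The proportion of such tuples is $\binom{2d-1}{d}(2d)^{-d}$.

Now take a uniformly random set of the same size. As $n\to\infty$, almost all $d$-tuples have $2^d-1$ distinct non-empty subsequence sums. So the expected proportion of tuples whose cube lies in the random set tends to
$$\Big(1-\frac1{2d}\Big)^{2^d-1}<\exp\Big(-\frac{2^d-1}{2d}\Big).$$
For $d=8$ we have $e^{-255/16}<2\cdot10^{-7}$, whereas $\binom{15}{8}16^{-8}>10^{-6}$. For $d\ge16$ we have $(2^d-1)/(2d)>d\ln(2d)$. In both cases, for large $n$, some set has fewer $d$-cubes than the centred set of the same size. ∎
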